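\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\MN}{\mathbb M_N}
\newcommand{\vare}{\varepsilon}

\title{A cubic polynomial that does not preserve\\ finite free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct bounded positive operators $X$ and $Y$ with finite non-microstates
free entropy for which the distribution of $XYX$ has infinite logarithmic energy.
This disproves the conjecture of Charlesworth and Shlyakhtenko that finiteness of
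$\chi^*$ passes from a tuple to each non-constant self-adjoint polynomial in it.
The proof uses the non-rigidity of the Walsh--Hadamard matrix.
\end{abstract}

\section{Introduction}

Voiculescu's formula \cite{v2,v5} says that a bounded self-adjoint operator $P$ with
distribution $\mu$ has free entropy
\begin{equation}\label{eqa1}
\chi^*(P) \ = \ \iint \log|x-y|\,d\mu(x)\,d\mu(y)+\frac34+\frac12\log 2\pi .
\end{equation}
In one variable, then, finite entropy means finite logarithmic energy. For a tuple
$(X_1,\dots,X_n)$ there is no underlying measure, and regularity is tested on the
distributions of non-constant self-adjoint polynomials $P=p(X_1,\dots,X_n)$.

D. Shlyakhtenko and P. Skoufranis \cite{ss} showed that $P$ has no atoms when the $X_i$ are
free and have no atoms. I. Charlesworth and Shlyakhtenko \cite{cs}, and T. Mai, R. Speicher and
M. Weber \cite{msw}, reached the same conclusion for tuples of maximal free entropy dimension,
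and so for all tuples with $\chi^*>-\infty$. Charlesworth and Shlyakhtenko conjectured that
\begin{equation}\label{eqa2}
\chi^*(X_1,\dots,X_n)>-\infty \quad\Longrightarrow\quad \chi^*(P)>-\infty .
\end{equation}
(This is the case of one polynomial in \cite[Sec.~2.4]{cs}; it is stated in the form
\eqref{eqa2} in \cite[Sec.~1]{bm}.) They proved it for free variables with algebraic Cauchy
transforms. M. Banna and Mai \cite{bm} proved it for all tuples of finite free Fisher
information, by showing that the distribution function of $P$ is then H\"older continuous.

We shall show that \eqref{eqa2} is false, already for a monomial of degree three in two variables.
The analogous question for the microstates entropy $\chi$ is also raised in \cite{cs}.
Its hypothesis is stronger, and we make no claim about it.

\subsection{Free entropy}

All our operators lie in von Neumann algebras with a faithful normal tracial state $\tau$.
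Let $\partial_i$ be the free difference quotients. The free Fisher information $\Phi^*(O)$ of a
self-adjoint tuple $O$ is the sum over $i$ of the squared norms of the functionals
$f(O)\mapsto \tau\otimes\tau(\partial_i f(O))$ on $L^2(\tau)$, where $f$ ranges over the
non-commutative polynomials. For a pair, the definition in \cite{v5} reads
\[
\chi^*(X,Y)=\frac12\int_0^\infty\Big(\frac{2}{1+u}
-\Phi^*(X+\sqrt u\,S_1,\,Y+\sqrt u\,S_2)\Big)du+\log 2\pi e ,
\]
where $S_1,S_2$ is a standard semicircular family free from $\{X,Y\}$. Put
\[
\delta(s) \ := \ s^2\,\Phi^*(X+sS_1,\,Y+sS_2).
\]
One always has $\delta\le2$, so
\begin{equation}\label{eqa3}
\chi^*(X,Y)>-\infty \quad\text{whenever}\quad \int_0^1\delta(s)\,\frac{ds}{s}<\infty .
\end{equation}

\subsection{Principal Results}

\begin{theorem}\label{thmmain}
There are bounded positive operators $X,Y$ in a tracial von Neumann algebra such that
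\[
\chi^*(X,Y)>-\infty \qquad\text{and}\qquad \chi^*(XYX)=-\infty .
\]
Moreover, for every $\alpha>1/2$ the distribution $\mu$ of $XYX$ satisfies
\begin{equation}\label{eqa4}
\limsup_{r\downarrow0}\ \big(\log\tfrac1r\big)^\alpha\,\sup_x\mu([x,x+r]) \ = \ \infty .
\end{equation}
\end{theorem}

As $\chi^*$ is additive over free families \cite{v5}, adjoining semicircular variables gives a
counterexample to \eqref{eqa2} for every $n\ge2$. By \eqref{eqa4}, the H\"older continuity theorem
of \cite{bm} also fails if finite Fisher information is weakened to finite entropy.

Here is an informal account of the example. The spectrum of $XYX$ contains $n$ clusters, each of
mass about $m$ and width about $2^{-\ell}$, which contribute $nm^2\ell$ to the energy. One would
expect each cluster to add $m^2$ to $\delta(s)$ on $\ell$ dyadic scales, and hence to cost as much
entropy as it gains energy. To prevent this, we add to $Y$ at each scale a matrix that $\Phi^*$
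treats as semicircular, but whose effect on the clusters has very small rank. The cost then
falls to $Km^2\ell$, with $K$ much smaller than $n$.

The matrix is built in Section~\ref{secc}. Our second result, Theorem~\ref{thmd1}, says that one can
integrate by parts against it as if it were a free semicircular variable, even after a small
non-linear perturbation. We define $X$ and $Y$ in Section~\ref{sece}, and estimate $\delta$ in
Section~\ref{secf}.

Two of the ideas come from elsewhere. That the Walsh--Hadamard matrix is a sparse matrix plus one of
low rank was discovered by J. Alman and R. Williams \cite{aw}. We use the proof by triangular factors
of Alman \cite{al} and B. Kivva \cite{ki}, and the fact that such decompositions can be multiplied
(see also \cite{dl}). Bounding correlations in Gaussian noise by $\ell^2$ norms of cumulants is a
method of T. Schramm and A. Wein \cite{sw}. A bound of this kind for $\Phi^*$ was used by OpenAI
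\cite{oa} to separate $\chi$ from $\chi^*$; D. Jekel \cite{je} gives an account of it and of its
antecedents. Theorem~\ref{thmd1} is a variant that allows operator coefficients and perturbations.

\section{Background material}

\subsection{Cumulants and semicircular families}

We write $\kappa$ for free cumulants, and refer to \cite{ns} for their basic properties. Mixed
cumulants of free algebras vanish, as do cumulants of order at least two with a scalar argument, and
$|\kappa(u_1,\dots,u_r)|\le16^r\prod\|u_i\|$. We shall need three further facts.

\smallskip
{\em Fact 1} \cite[Thm.~14.4]{ns}. If $\{u_i\}$ is free from $\{b_i\}$, then
\[
\tau(u_1b_1\cdots u_rb_r)=\sum_{\pi\in NC(r)}\kappa_\pi(u_1,\dots,u_r)
\prod_{R}\tau\Big(\prod_{i\in R}b_i\Big).
\]
Here $u_1,b_1,\dots,u_r,b_r$ are placed around a circle, and $R$ runs over the {\em regions} into
which the blocks of $\pi$ cut the disk, that is, over the Kreweras complement.

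\smallskip
{\em Fact 2} (the Fock space decomposition \cite{sh}). Let $(\eta_i)$ be a standard semicircular
family free from $\M$, and let $\mathbb E$ be the expectation onto $\M$. For a word $f$ in $\M$ and the
$\eta_i$, let $f^{(i_1,\dots,i_r)}$ be the sum of $\mathbb Ef_0\otimes\dots\otimes\mathbb Ef_r$ over all
factorizations $f=f_0\eta_{i_1}f_1\cdots\eta_{i_r}f_r$, and extend linearly. Then
\[
\|f\|_2^2=\sum_{r\ge0}\ \sum_{i_1,\dots,i_r}\|f^{(i_1,\dots,i_r)}\|_2^2 .
\]

{\em Fact 3} \cite[Sec.~5.1]{vdn}. Let $(Q_i)$ be a basis of $\MN$ consisting of Hermitian matrices,
orthonormal for the unnormalized trace. A standard semicircular operator free from $\MN\otimes\M$ has
the form $N^{-1/2}\sum Q_i\otimes\eta_i$, where $(\eta_i)$ is a standard semicircular family free from $\M$.

\subsection{Fisher information and directional derivatives}

Let $W,S$ be a standard semicircular family free from an algebra $\B$, and let $T$ be in the span of
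$\B S\B$. As is usual in non-commutative function theory \cite{kvv}, we record derivatives in
triangular matrices. We call $\dot x$ a {\em derivative of $x$ with respect to $W$ in the direction $T$} if
$\left(\begin{smallmatrix}x&\dot x\\0&x\end{smallmatrix}\right)$ lies in the norm closed algebra generated by
$\left(\begin{smallmatrix}W&T\\0&W\end{smallmatrix}\right)$ and the matrices
$\left(\begin{smallmatrix}b&0\\0&b\end{smallmatrix}\right)$, $b\in\B$. This algebra is closed under
exponentials, and under inversion when $x$ is positive and invertible. The usual rules of
differentiation apply. We have
\begin{equation}\label{eqb1}
|\tau(S\dot x)| \ \le \ \|T\|_2\,\|x\|_2 .
\end{equation}
Indeed, if $T=\sum a_iSb_i$ and $x$ is a word in $\B$ and $W$, then $\tau(S\dot x)$ and
$\tau(x\sum b_iWa_i)$ both equal $\sum_i\sum_{x=x'Wx''}\tau(x'a_i)\tau(b_ix'')$, and
$\|\sum b_iWa_i\|_2=\|T\|_2$.

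Now let $X,Y\in\M$ be self-adjoint, let $S,S_1,S_2$ be a standard semicircular family free from $\M$,
and let $O=(X+sS_1,Y+sS_2)$. For $h_1,h_2$ in the norm closed span of $\M S\M$, define the seminorm
\[
[h_1,h_2]_s \ := \ s\,\sup\big\{\,|\tau(S\,\nabla f(O)[h_1,h_2])| \ : \ \|f(O)\|_2\le1\big\},
\]
where $f$ is a polynomial and $\nabla f(O)[h_1,h_2]$ is its directional derivative. Then
\begin{equation}\label{eqb2}
\delta(s) \ = \ [S,0]_s^2+[0,S]_s^2 .
\end{equation}

\begin{lemma}\label{lemb1}
(i) $[h_1,h_2]_s\le\|h_1\|_2+\|h_2\|_2$.

(ii) Suppose that $W$ and $\B$ above lie in $\M$, and that $(\dot X,\dot Y)$ is a derivative of $(X,Y)$
with respect to $W$ in the direction $T$. Then $[\dot X,\dot Y]_s\le s\|T\|_2$.
\end{lemma}
\begin{proof}
Apply \eqref{eqb1} to $x=f(O)$. For (i), we may assume by continuity that $h_i$ is a finite sum, and we
differentiate with respect to $S_i$ in the direction $h_i/s$. For (ii), adjoin $S_1,S_2$ to $\B$.
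\end{proof}

\section{A semicircular matrix that is not rigid}\label{secc}

Let $G=(\mathbb Z/2)^L$, let $k=2^L$, and let $F_{ab}=k^{-1/2}(-1)^{a\cdot b}$ be the Walsh--Hadamard
matrix. Let $\A$ be the commutative algebra generated by independent random variables
$\omega_a,\zeta_a$ $(a\in G)$, uniform on the circle. Let $(\sigma_c)_{c\in G}$ be a standard semicircular
family free from $\A$, and let $\cH$ be the algebra generated by $\A$ and the $\sigma_c$.
Define $k$-by-$k$ matrices over $\cH$ by
\[
V=\operatorname{diag}(\omega)\,F\operatorname{diag}(\zeta)\,F,\qquad
z=\sqrt k\;V\operatorname{diag}(\sigma)\,V^* .
\]
(Randomized Hadamard matrices are a known substitute for Haar unitaries; see \cite{af}.)
A {\em letter} is an element $a\sigma_ca'$, with $a,a'$ in the unit ball of $\A$. An element has
{\em size} at most $C$ if it is a linear combination of letters whose coefficients have $\ell^1$ norm at
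most $C$. The {\em rank} of an operator is the normalized trace of its support projection.

\begin{lemma}\label{lemc1}
For each $K>0$ there is a self-adjoint matrix $\tilde z$ over $\cH$ such that $\tilde z_{ab}=0$ whenever
$a$ and $b$ differ in more than $K$ places, and
\[
\operatorname{rank}(z-\tilde z) \ \le \ 24\exp\big(-K^2/(128L)\big).
\]
The entries of $z$ and $\tilde z$ have size at most $k^{14}$.
\end{lemma}
\begin{proof}
We have $F=k^{-1/2}F_1F_2$, where
$F_1=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)^{\otimes L}$ and
$F_2=\left(\begin{smallmatrix}1&1\\0&-2\end{smallmatrix}\right)^{\otimes L}$.
The $(a,b)$ entry of $F_1$ or $F_2$ vanishes unless $a$ and $b$ are comparable coordinatewise. Let $\Pi$
project onto the strings whose number of ones is within $K/16$ of $L/2$. Two comparable strings of this
kind differ in at most $K/8$ places, and $\operatorname{rank}(1-\Pi)\le2\exp(-K^2/(128L))$ by Hoeffding's
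inequality. Define $\tilde z$ as $z$ was defined, with $F$ replaced in $V$ by
$k^{-1/2}\,\Pi F_1\Pi F_2\Pi$. The product defining $\tilde z$ has eight triangular factors, and arises from
that defining $z$ by twelve insertions of $\Pi$. The bound on sizes follows from $\|F_1\|\|F_2\|\le k^3$.
\end{proof}

\begin{prop}\label{propc2}
(i) $\kappa(z_{ab},z_{b'a'})=\delta_{aa'}\delta_{bb'}$, and cumulants of any other order in the entries of
$z$ vanish.

(ii) Consider a cumulant in which $d\ge1$ of the arguments are fixed letters, in fixed positions, and the
other $r$ are entries of $z$. As a function of the $2r$ matrix indices, it has $\ell^2$ norm at most
$3^rk^{70d}$.
\end{prop}
\begin{proof}
We begin with the cumulants of letters $u_i=a_i\sigma_{c_i}a_i'$. A non-crossing pairing $\pi$ has a dual
planar tree, whose vertices are the regions and whose edges are the pairs. To a pair $i<j$, attach
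$a_i'a_j$ at its inner vertex and $a_ia_j'$ at its outer vertex. We claim that
\begin{equation}\label{eqc1}
\kappa(u_1,u_2,\dots)=\sum_\pi\ \prod_{\text{vertices}}
\kappa(\text{the attached elements, in cyclic order}),
\end{equation}
summed over the non-crossing pairings with $c_i=c_j$ on each pair. By Fact 1, this formula is true if
cumulants are replaced by moments on both sides. Expand the moment at each vertex in cumulants. A choice
of a non-crossing partition of the edges at each vertex splits the tree into subtrees, and the positions
belonging to these subtrees form a non-crossing partition $\rho\ge\pi$. Every non-crossing $\rho\ge\pi$
arises exactly once, because a pair that separates two pairs in one block of $\rho$ must lie in that
block. So each moment is the sum over $\rho$ of the product, over the blocks of $\rho$, of the right-hand
side of \eqref{eqc1}. This proves the claim.

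Now $z_{ab}=\sqrt k\sum_cV_{ac}\sigma_c\overline{V}_{bc}$. Call an edge {\em plain} if it pairs two
entries of $z$, say $z_{ab}$ and $z_{b'a'}$. The elements attached to its ends are given by the tensor
\[
k\sum_cV_{b'c}\overline V_{bc}\otimes V_{ac}\overline V_{a'c}
\ = \ \sum_{h\in G}U^h_{b'b}\otimes U^h_{aa'},
\]
where $U^h=V\operatorname{diag}((-1)^{h\cdot c})V^*$ is unitary. Explicitly,
\[
U^h_{ab}=\omega_a\overline\omega_b\sum_cF_{a,c+h}F_{cb}\,\zeta_{c+h}\overline\zeta_c .
\]
We call $h$ the label of the edge. The entries of $U^0=1$ are scalars, and those of every other $U^h$ have
trace zero. So in a tree with at least two edges the label $0$ contributes nothing, and the tree
contributes nothing if a plain edge ends at a leaf. This gives (i).

Let $h,h'\ne0$. Averaging over $\zeta$ shows that $\tau(U^h_{ab}U^{h'}_{a'b'})$ vanishes unless $h=h'$, and
has modulus at most $1/k$. Averaging over $\omega$ shows that it vanishes unless $\{a,a'\}=\{b,b'\}$. Hence
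\begin{equation}\label{eqc2}
\sum_{a,b,a',b'}|\tau(U^h_{ab}U^{h'}_{a'b'})|^2 \ \le \ 2\,\delta_{hh'} .
\end{equation}

To prove (ii), fix a tree that contributes. At most $d$ edges are not plain, so there are at most $2d$
leaves. Call a vertex ordinary if it has exactly two edges and both are plain, and special otherwise.
The degrees of the special vertices add up to at most $12d$: the leaves give $2d$, the vertices of degree
two give $4d$, and those of higher degree give at most three times the number of leaves. So the tree is a
union of at most $6d$ paths whose interior vertices are ordinary. By \eqref{eqc2} the label is constant
along each path of plain edges, which leaves at most $k^{6d}$ labellings. On an edge that is not plain,
$c$ is determined by the letter, and there is a scalar factor of at most $\sqrt k$.

Fix a labelling. Each matrix index occurs at exactly one vertex, so the $\ell^2$ norm is a product over the
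vertices. There are at most $r/2$ ordinary vertices, and each gives at most $\sqrt2$. A special vertex of
degree $j$ involves at most $2j$ indices, and gives at most $(16k)^j$. There are at most $2^{r+d}$ trees,
and
\[
2^{r+d}\,k^{6d}\,k^{d/2}\,2^{r/4}\,(16k)^{12d} \ \le \ 3^rk^{70d}. \qedhere
\]
\end{proof}

\section{Approximate integration by parts}\label{secd}

In this section $\B$ and $\cH$ are any two free algebras, certain elements of $\cH$ of norm at most $2$ are
designated as letters, and $C\ge1$. Give the monomial $b_0u_1b_1\cdots u_db_d$, where $d\ge0$, $b_i\in\B$ and
the $u_i$ are letters, the weight
\begin{equation}\label{eqd1}
(4C)^d\,\|b_0\|\cdots\|b_d\| .
\end{equation}
Let $|g|$ be the infimum of the total weights of series of monomials with sum $g$. The elements with
$|g|<\infty$ form a Banach algebra that contains $\B$ isometrically.

\begin{theorem}\label{thmd1}
Let $(x_i)$ be a finite family in $\cH$. Assume that each cumulant whose arguments are $d\ge1$ fixed
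letters and $x_{i_1},\dots,x_{i_r}$, in any fixed arrangement, has $\ell^2$ norm at most $8^{-r}C^d$ as a
function of $(i_1,\dots,i_r)$. Let $v$ have size at most $C$, and assume that
$\kappa(v,x_{i_1},\dots,x_{i_r})=0$ for $r\ne1$. Let
\[
o_i=x_i+g_i+\eta_i ,
\]
where $\sum|g_i|\le\vare$, $0<\vare\le1/8$, and $(\eta_i)$ is a standard semicircular family free from
$\B\vee\cH$. Then every polynomial $f$ in the $o_i$ with coefficients in $\B$ satisfies
\[
\Big|\tau(vf)-\sum_i\tau(vx_i)\ \tau\otimes\tau(\partial_if)\Big| \ \le \ 64\,C^2\vare\,\|f\|_2 .
\]
\end{theorem}
\begin{proof}
Write the $g_i$ as series of total weight at most $2\vare$. Monomials without letters can be absorbed in
the coefficients of $f$, so we assume there are none.

Suppose first that $f$ is a monomial. Replace each $o_i$ by $x_i$, by $\eta_i$, or by a monomial of $g_i$,
in all possible ways, and expand $\tau(vf)$ by Fact 1. The sum converges absolutely. In a given term, with
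partition $\pi$, link two of the factors $v,o_i,\dots$ if some block of $\pi$ meets both. Let the connected
component of $v$ consist of $v$ and the factors displayed in
\[
f=f_0\,o_{i_1}f_1\cdots o_{i_r}f_r ,
\]
and let $\pi_0$ be the restriction of $\pi$ to it. Every other block of $\pi$ lies within a single $f_j$.

Connectedness has two consequences. First, each block of $\pi_0$ contains $v$ or a letter from some $g_i$,
since a block made up of $x$'s and $\eta$'s would be a component by itself. By freeness, no $\eta_i$ then
occurs in the component. Second, no region of $\pi_0$ contains two of the gaps $f_0,\dots,f_r$, since an arc
joining these gaps would separate the component.

Fix $\pi_0$ and the replacements made in the component, and sum over everything inside the gaps. By Fact 1
again, the result is
\[
\kappa_{\pi_0}\cdot\gamma\cdot\tau(a_0f_0)\cdots\tau(a_rf_r).
\]
Here $a_j\in\B$ is the product of those coefficients of the chosen monomials of the $g_i$ that lie in the
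region containing $f_j$, and $\gamma$ is the product of the traces from the remaining regions. They do not
depend on $f$ or on the indices of the $x$'s, and $|\gamma|\prod\|a_j\|$ is at most the product of the norms
of all these coefficients. Summing over the factorizations of $f$ with given $i_1,\dots,i_r$, we get
\begin{equation}\label{eqd2}
\kappa_{\pi_0}\cdot\gamma\cdot\tau^{\otimes(r+1)}
\big((a_0\otimes\dots\otimes a_r)\,f^{(i_1,\dots,i_r)}\big),
\end{equation}
in the notation of Fact 2, with $\M=\B\vee\cH$. By linearity, $\tau(vf)$ is the sum of the terms
\eqref{eqd2} for every polynomial $f$.

If all $r$ factors are replaced by $x$'s, then $\pi_0$ has one block. These terms add up to
$\sum_i\tau(vx_i)\,\tau\otimes\tau(\partial_if)$. In any other case, suppose that $r'$ factors are replaced by
$x$'s, and the rest by fixed monomials, with $d$ letters in all and with coefficients $b$. The $\ell^2$ norm
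of $\kappa_{\pi_0}$ over the indices of the $x$'s is the product of the norms of its blocks, so it is at most
$8^{-r'}C^{d+2}$. By Cauchy--Schwarz and Fact 2, the sum of \eqref{eqd2} over these indices has modulus at most
$8^{-r'}C^{d+2}\prod\|b\|\cdot\|f\|_2$. There are at most $4^{1+r'+d}$ choices of $\pi_0$. So the total
error is at most
\[
4C^2\sum_{r\ge1}\Big[\big(\tfrac12+2\vare\big)^r-\big(\tfrac12\big)^r\Big]\,\|f\|_2
\ \le \ 64\,C^2\vare\,\|f\|_2 . \qedhere
\]
\end{proof}

\section{Construction of the pair}\label{sece}

\subsection{Parameters}

Let $\nu_1$ be a sufficiently large power of $2$, and let $\nu_{j+1}=8^{\nu_j}$. The construction has
stages $j=1,2,\dots$, and we drop the subscript $j$ when only one stage is involved. Put
\begin{gather*}
n=\nu^6,\qquad K=\nu^4,\qquad m=2^{-\nu},\qquad \ell=4^\nu\nu^{-5},\\
L=n\log_2n,\qquad k=2^L,\qquad N=k/m,\qquad t=2^{n^2},\qquad\theta=t^{-100},\\
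\lambda_w=2^{-w}\theta^2\quad(0\le w\le\ell),\qquad s_j=\lambda_\ell/n,\qquad\vare_j=t_js_j .
\end{gather*}
The point of these choices is that
\begin{equation}\label{eqe1}
nm^2\ell=\nu,\qquad Km^2\ell=1/\nu .
\end{equation}
The numbers $n,k,N,\ell$ and $t_{j-1},1/s_{j-1}$ are all $t^{o(1)}$ as $\nu\to\infty$. The constants
implied by $O(\cdot)$ and $\lesssim$ are absolute.

Let $\cR$ be a II$_1$ factor with orthogonal projections $p_0,p_1,\dots$ of sum $1$, where
$\tau(p_j)=n_jm_j$ for $j\ge1$. Let $e_j=p_0+\dots+p_j$. For each $j\ge1$ fix a unital copy of $\MN$ in
$\cR$ in which $p=p_j$ is a sum of $nk$ diagonal matrix units. Index these by the pairs $(I,a)$, with
$1\le I\le n$ and $a\in G$. We read the string $a$ as $n$ digits $a_1,\dots,a_n\in\{0,\dots,n-1\}$.

For $0\le w\le\ell$, let $\cH_{j,w}$ be a free product of $n^4$ copies of the algebra $\cH$ of
Section~\ref{secc}. Its letters are the letters of the copies. Let $W_j^1,\dots,W_j^4$ $(j\ge0)$ be standard
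semicircular operators. Let $\M$ be the free product, amalgamated over $\cR$, of all the algebras
\[
\cR*W^*(W_j^i)\qquad\text{and}\qquad\cR*_{\MN}(\MN\otimes\cH_{j,w}).
\]
Then each $W_j^i$ is free from the algebra generated by all the other data. Likewise, if
$\MN\otimes\B$ is generated by all the data other than $\cH_{j,w}$, then $\B$ and $\cH_{j,w}$ are free.

\subsection{One stage}

Let $p^I$ be the diagonal projection onto the indices $(I,a)$, $a\in G$; it has trace $m$. Let
$p^{I,c}\le p^I$ correspond to those with $a_I=c$. Put $\cP(T)=\sum_Ip^ITp^I$, and call $T$ {\em block
diagonal} if $\cP(T)=T$. For such $T$, let
\[
T^\flat=T-\sum_{I,c}p^{I,c}\,T\,p^{I,c} .
\]
Thus $\flat$ deletes from the $I$-th block the entries with $a_I=b_I$.

For $a\in G$, let $\mathcal C_a\subseteq\mathbb C^n$ be spanned by $(1,\dots,1)$ and the vectors
$(a_II^r)_{I=1}^n$, $0\le r<K$. Define orthogonal projections in $\MN$, with $q_1+q_2+q_3=p$, by letting
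$q_1$ have range $\bigoplus_a\mathbb C(1,\dots,1)$, and $q_1+q_2$ have range $\bigoplus_a\mathcal C_a$. Then
\begin{equation}\label{eqe2}
\tau(q_1)=m,\qquad\tau(q_2)\le Km,\qquad\cP(q_1)=p/n .
\end{equation}
Put
\[
\beta=q_1+t^{-2}q_2+t^{-3}q_3,\qquad D=t^{-11}\sum_II\,p^I,\qquad\cJ(T)=q_3Tq_1+q_1Tq_3 .
\]
Inverses will always be taken in the appropriate corner. If $\xi=p\xi q_1$, then
\begin{equation}\label{eqe3}
t^{-3}\beta^{-1}\xi\beta^{-1}=(q_3+t^{-1}q_2+t^{-3}q_1)\,\xi .
\end{equation}

Fix $w$. Label the copies of $z$ and $\tilde z$ over $\cH_{j,w}$ by $(I,i)$, with $I\le n$ and $i\le n^3$.
Let $Z_w$ be the block diagonal matrix whose $I$-th block is $N^{-1/2}n^{-3/2}\sum_iz^{I,i}$, and define
$\tilde Z_w$ in the same way from the $\tilde z^{I,i}$. The next lemma shows that the part $\tilde Z_w$ can be
cancelled in $XYX$ by a very small change in $Y$.

\begin{lemma}\label{leme1}
There is a self-adjoint $\Delta_w\in p(\MN\otimes\cH_{j,w})p$, with entries of size $t^{-3+o(1)}$, such that

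(i) $\cP(\Delta_w)=2n^{-1}t^{-3}(Z_w-\tilde Z_w)^\flat$;

(ii) the entries of $\beta^{-1}\Delta_w\beta^{-1}-\cJ(Z_w^\flat)$ have size $t^{-1+o(1)}$.
\end{lemma}
\begin{proof}
Write $\tilde Z^I_{ab}$ for the entries of the $I$-th block of $\tilde Z_w$. If $a$ and $b$ differ in at most
$K$ digits, let $\varphi_{ab}$ be the Lagrange polynomial, with coefficients in $\cH_{j,w}$, such that
\[
(a_I-b_I)\,\varphi_{ab}(I)=\tilde Z^I_{ab}\qquad\text{whenever }a_I\ne b_I .
\]
Otherwise, and when $a=b$, let $\varphi_{ab}=0$. Then $\varphi_{ab}$ has degree less than $K$, and
$\varphi_{ba}(I)=-\varphi_{ab}(I)^*$. By Lemma~\ref{lemc1}, $(a_I-b_I)\varphi_{ab}(I)$ is the corresponding
entry of $\tilde Z_w^\flat$ for all $I,a,b$. The Lagrange basis polynomials are bounded by $n^K$ on
$\{1,\dots,n\}$, so $\varphi_{ab}(I)$ has size $t^{o(1)}$.

Let $\Upsilon$ have the entry $\frac2na_I\varphi_{ab}(I)$ in row $(I,a)$ and column $(J,b)$. This does not
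depend on $J$, so $\Upsilon=\Upsilon q_1$. By the definition of $\mathcal C_a$, we have $q_3\Upsilon=0$.
Also $\cP(\Upsilon+\Upsilon^*)=\frac2n\tilde Z_w^\flat$. Put
\[
\xi=Z_w^\flat q_1-\Upsilon,\qquad\Delta_w=t^{-3}(\xi+\xi^*).
\]
Then (i) follows from \eqref{eqe2}, and (ii) from \eqref{eqe3}.
\end{proof}

Let $\Delta=\sum_{w=0}^\ell\lambda_w\Delta_w$, so that $\|\Delta\|\le\theta^2$. Let
\[
\cL(E)=t^{11}\sum_{I\ne J}(J-I)^{-1}p^IEp^J .
\]
Then $\cL(E)D-D\cL(E)=pEp-\cP(E)$, and $\cL(E)$ is skew-adjoint when $E$ is self-adjoint. For $x,y$ in the
corner $e_{j-1}$, for $A,A'$ in the corner $e_j$, and for $E$ in the corner $p$, define
$\Psi_j(x,y;A,A',E)=(x',y')$, where
\begin{gather*}
x'=x+\beta+A,\qquad\Omega=iA'+\cL(E),\\
y'=(x')^{-1}\exp(\Omega)\,\big(xyx+D+\cP(E)\big)\exp(-\Omega)\,(x')^{-1}.
\end{gather*}

\subsection{The limit}

Let $t_0=1$, $X_0=p_0+\frac1{10}p_0W_0^3p_0$ and $Y_0=p_0+\frac1{10}p_0W_0^4p_0$. Define
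\begin{multline*}
(X_j,Y_j)=\Psi_j\big(X_{j-1},Y_{j-1};\ \theta e_jW_j^1e_j,\ \theta e_jW_j^2e_j,\ \Delta\big)\\
+\vare_j\big(e_jW_j^3e_j,\ e_jW_j^4e_j\big),
\end{multline*}
and let $P_j=X_jY_jX_j$. We shall check by induction that
\begin{equation}\label{eqe4}
\|X_j\|,\|Y_j\|\le2,\qquad X_j\ge\tfrac12t_j^{-3}e_j,\qquad P_j\ge\tfrac12t_j^{-11}e_j .
\end{equation}
This holds for $j=0$; assume it for $j-1$. Let $\M_{j-1}$ be the algebra generated by
$\cR$, $X_{j-1}$ and $Y_{j-1}$, and put
\[
\hat X=X_{j-1}+\beta,\qquad\hat Y=Y_{j-1}+\beta^{-1}D\beta^{-1},\qquad\hat P=P_{j-1}+D .
\]

\begin{lemma}\label{leme2}
Let the arguments of $\Psi_j$ range over any Banach algebra that contains $\M_{j-1}$ isometrically. At every
point within $2\theta$ of $(X_{j-1},Y_{j-1};0,0,0)$ in the maximum norm, the value of $\Psi_j$ is within
$t^{-60}$ of $(\hat X,\hat Y)$, and its derivative is within $t^{-60}$ of the linear map given by
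\begin{equation}\label{eqe5}
\begin{split}
\dot x'&=\dot x+\dot A,\\
\dot y'&=\dot y-\hat X^{-1}\dot A\hat Y-\hat Y\dot A\hat X^{-1}
+i\hat X^{-1}(\dot A'\hat P-\hat P\dot A')\hat X^{-1}+\beta^{-1}\dot E\beta^{-1}.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
We have $\Psi_j(x,y;0,0,0)=(x+\beta,\,y+\beta^{-1}D\beta^{-1})$, and \eqref{eqe5} is the derivative at the
center. Since $\|\hat X^{-1}\|\le t^3$ and $\|\cL\|\le t^{12}$, the map $\Psi_j$ is holomorphic and bounded by
$t^7$ on the ball of radius $t^{-13}$. By Cauchy's estimates, its first two derivatives are $O(t^{33})$ on the
ball of half that radius.
\end{proof}

So $(X_j,Y_j)$ is within $2t^{-60}$ of $(\hat X,\hat Y)$. These errors have a small sum over $j$, while
$\|\beta\|=1$ and $\|\beta^{-1}D\beta^{-1}\|\le nt^{-5}$. Moreover $P_j$ is within $O(\vare_j)$ of a unitary
conjugate of $\hat P+\cP(\Delta)$. This proves \eqref{eqe4}, and shows that the norm limits
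\[
X=\lim_j\Big(X_j+\sum_{i>j}\beta_i\Big),\qquad Y=\lim_jY_j
\]
exist. They are positive, and $\|XYX-P_j\|\lesssim t_{j+1}^{-4}\le\vare_j$.

\begin{prop}\label{prope3}
The distribution $\mu$ of $XYX$ has infinite logarithmic energy, and satisfies \eqref{eqa4}.
\end{prop}
\begin{proof}
The operation $\flat$ multiplies the rank of a block by at most $n+1$. By Lemmas~\ref{lemc1}
and~\ref{leme1}(i), the rank of $p^I\Delta p^I$ relative to $p^I$ is therefore at most
\[
24\,(\ell+1)\,n^3(n+1)\exp\Big(-\frac{\nu^2}{768\log_2\nu}\Big) \ \le \ \frac12 .
\]
So each of the $n$ numbers $t^{-11}I$ is an eigenvalue of $\hat P+\cP(\Delta)$, with an eigenprojection of
trace at least $m/2$. As $XYX$ is within $O(\vare_j)$ of a unitary conjugate of this operator, and
$\vare_j\le t^{-199}2^{-\ell}$, there are $n$ disjoint intervals of length $2^{-\ell}$, each of
$\mu$-measure at least $m/2$. By \eqref{eqe1},
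\[
\iint\log^+\frac1{|x-y|}\,d\mu(x)\,d\mu(y) \ \ge \ \frac{nm^2}4\,\ell\log2 \ = \ \frac{\log2}4\,\nu_j
\]
for every $j$. Finally, $m\ell^\alpha\to\infty$ when $\alpha>1/2$.
\end{proof}

\section{The entropy of the pair}\label{secf}

Fix $j\ge2$ and $s\in[s_j,s_{j-1}]$. Write $e=e_{j-1}$ and $p=p_j$. Suppose that $h$ is the derivative of
$(X_i,Y_i)$ with respect to one of $W_i^1,\dots,W_i^4$. By Lemma~\ref{leme2} and the chain rule, the
derivatives of the later pairs converge in norm, so $(X,Y)$ has a derivative within
$O(t_{i+1}^{-60}\|h\|)$ of $h$. By Lemma~\ref{lemb1}(i), a small error in norm is a small error in
$[\,\cdot\,,\cdot\,]_s$. We shall use both remarks without further comment.

Differentiating with respect to $W^3_{j-1}$ and $W^4_{j-1}$ in the direction $eSe/\vare_{j-1}$, we get from
Lemma~\ref{lemb1}(ii) that
\begin{equation}\label{eqf1}
[eSe,0]_s+[0,eSe]_s \ \lesssim \ s/\vare_{j-1}+1/t .
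\end{equation}
Since $\|S-eSe\|_2^2\le2\tau(1-e)\le4nm$, formula \eqref{eqb2} gives
\begin{equation}\label{eqf2}
\delta(s) \ \lesssim \ (s/\vare_{j-1})^2+nm .
\end{equation}
This is enough when $s>\theta^2/n$. In the next three results we assume that
\[
s_j \ \le \ s \ \le \ \theta^2/n .
\]

\begin{lemma}\label{lemf1}
(i) Let $E=e_jEe_j$ be in the span of $\M_{j-1}S\M_{j-1}$. If $eEe=0$, $\cP(\beta E\beta)=0$ and
$\|E\|\le t^4$, then $[0,E]_s\lesssim1/t$.

(ii) $[e_jSe_j-eSe,\,0]_s\lesssim1/t$.
\end{lemma}
\begin{proof}
(i) With respect to the projections $e,p^1,\dots,p^n$, the operator $\hat XE\hat X$ has zero diagonal. The
operator $\hat P$ is diagonal, with entries $P_{j-1}$ and the scalars $t^{-11}I$, and by \eqref{eqe4} their
spectra are at least $t^{-11}$ apart. So we can solve
\[
i(T\hat P-\hat PT)=\hat XE\hat X
\]
block by block, with $T=e_jTe_j$ in the span of $\M_{j-1}S\M_{j-1}$ and $\|T\|\le t^{17}$. By \eqref{eqe5},
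the derivative of $(X,Y)$ with respect to $W_j^2$ in the direction $T/\theta$ is $(0,E)+O(1/t)$. Now use
Lemma~\ref{lemb1}(ii), and $st^{17}/\theta\le1/t$.

(ii) Let $T=e_jSe_j-eSe$ and $E=\hat X^{-1}T\hat Y+\hat YT\hat X^{-1}$. Differentiating with respect to
$W_j^1$ in the direction $T/\theta$ gives $[T,-E]_s\lesssim1/t$. We have
$\|pEp\|\lesssim t^3\cdot nt^{-5}\le1/t$, and (i) applies to $E-pEp$.
\end{proof}

The remaining directions are those that would break up the clusters. For most of them we integrate by parts
against $Z_w$.

\begin{lemma}\label{lemf2}
If $T$ is block diagonal and lies in the span of $\MN S\,\MN$, then
$[0,\cJ(T^\flat)]_s\le2\|T\|_2/n$.
\end{lemma}
\begin{proof}
Choose $w$ with $n\le\lambda_w/s\le2n$. Let $\MN\otimes\B$ be generated by $S_1$ and all the data other than
$\cH_{j,w}$. Then $\B$ is free from $\cH_{j,w}$, and $X+sS_1\in\MN\otimes\B$. Let $C=k^{70}$. For matrices,
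define $|\cdot|$ as in \eqref{eqd1}, but with coefficients in $\MN\otimes\B$ and with $4CN$ in place of $4C$.
This norm dominates the norm $|\cdot|$ of each entry.

We claim that
\begin{equation}\label{eqf3}
Y=Y'+\lambda_w\big(\cJ(Z_w^\flat)+g\big),\qquad Y'\in\MN\otimes\B,\quad|g|\le t^{-1+o(1)} .
\end{equation}
For $Y_j$ in place of $Y$, apply Lemma~\ref{leme2} in the norm $|\cdot|$ along the segment from
$E=\Delta-\lambda_w\Delta_w$ to $E=\Delta$, and use Lemma~\ref{leme1}(ii). For $i>j$, the definition of $\Psi_i$
shows that $Y_i-\Gamma_iY_{i-1}\Gamma_i^*\in\MN\otimes\B$, where $\Gamma_i=(x')^{-1}\exp(\Omega)X_{i-1}$ is formed
at stage $i$. As $\Gamma_i\in\MN\otimes\B$ and $\|\Gamma_i-e_{i-1}\|\le1/t_i$, the claim follows.

Choose the basis $(Q_i)$ in Fact 3 so that a subfamily $(Q_\gamma)$ spans the block diagonal matrices, and write
\[
Z_w=N^{-1/2}\sum Q_\gamma\otimes v_\gamma,\qquad
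S_2=N^{-1/2}\sum Q_i\otimes\eta_i,\qquad S=N^{-1/2}\sum Q_\alpha\otimes\eta'_\alpha .
\]
By Proposition~\ref{propc2}(i), $(v_\gamma)$ is a standard semicircular family. Each $v_\gamma$ has size at most
$C$. By \eqref{eqf3},
\[
Y+sS_2=Y'+sN^{-1/2}\sum Q_i\otimes o_i,\qquad o_i=x_i+g_i+\eta_i,\qquad
x_i=\sum_\gamma\Lambda_{i\gamma}v_\gamma ,
\]
where $\sum|g_i|\le t^{-1+o(1)}$, and $\Lambda$ is the matrix of the map $R\mapsto(\lambda_w/s)\cJ(R^\flat)$.
Both $\cJ$ and $\flat$ are orthogonal projections for the Hilbert--Schmidt norm, so $\|\Lambda\|\le2n$.

Consider a cumulant of $d\ge1$ letters and $r$ of the $x_i$. It vanishes unless all the letters come from one
copy of $\cH$, and then each $x_i$ may be replaced by its summand from that copy. These summands are obtained
from the entries of one copy of $z$ by a matrix of norm at most $2n\cdot n^{-3/2}$. By
Proposition~\ref{propc2}(ii), the cumulant has $\ell^2$ norm at most $(6n^{-1/2})^rC^d\le8^{-r}C^d$. So
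Theorem~\ref{thmd1} applies, with $v=v_\gamma$.

Let $f$ be a polynomial with $\|f(O)\|_2\le1$. Write $f(O)=N^{1/2}\sum Q_\alpha\otimes f_\alpha$. The $f_\alpha$
are polynomials in the $o_i$ over $\B$, and $\sum\|f_\alpha\|_2^2\le1$. Write also
\[
T=N^{-1/2}\sum_{\gamma,\alpha}\Theta_{\gamma\alpha}\,Q_\gamma\otimes\eta'_\alpha,
\qquad\text{so that}\qquad\sum|\Theta_{\gamma\alpha}|^2=N^2\|T\|_2^2 .
\]
The direction $(0,\lambda_w\cJ(T^\flat))$ moves $o_i$ by $\sum_\alpha(\Lambda\Theta)_{i\alpha}\eta'_\alpha$. Since
$\Lambda_{i\gamma}=\tau(v_\gamma x_i)$, we get
\begin{align*}
\tau\big(S\,\nabla f(O)[0,\lambda_w\cJ(T^\flat)]\big)
&=\frac1N\sum_{\gamma,\alpha}\Theta_{\gamma\alpha}\sum_i\Lambda_{i\gamma}\ \tau\otimes\tau(\partial_if_\alpha)\\
&=\frac1N\sum_{\gamma,\alpha}\Theta_{\gamma\alpha}\Big(\tau(v_\gamma f_\alpha)+O(t^{-1/2})\|f_\alpha\|_2\Big).
\end{align*}
The $v_\gamma$ are orthonormal, and there are at most $N^2$ of them. By the inequalities of Cauchy--Schwarz and
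Bessel, the last expression has modulus at most $(1+O(Nt^{-1/2}))\|T\|_2\le2\|T\|_2$. Multiply by
$s/\lambda_w\le1/n$.
\end{proof}

\begin{prop}\label{propf3}
$\delta(s)\lesssim(s/\vare_{j-1})^2+Km^2$.
\end{prop}
\begin{proof}
We have $\|S-e_jSe_j\|_2\le1/t$ and $n/t\le m$. Lemma~\ref{lemf1}(i) applies to $eSp+pSe$. In view of
\eqref{eqb2}, \eqref{eqf1} and Lemma~\ref{lemf1}(ii), it remains to prove that $[0,pSp]_s\lesssim\sqrt K\,m$.

By \eqref{eqe2}, $\|q_1Sq_1+q_1Sq_2+q_2Sq_1\|_2^2\le3Km^2$, so Lemma~\ref{lemb1}(i) deals with this part of
$pSp$. The rest is
\[
E=\cJ(S)+(q_2+q_3)S(q_2+q_3),\qquad\text{and}\qquad t^3\beta E\beta=\cJ(S)+O(1/t).
\]
Put
\[
T=\tfrac n2\,\cP(\cJ(S)),\qquad T'=\tfrac n2\,\cP(t^3\beta E\beta),\qquad
E'=t^{-3}\beta^{-1}(T'q_1+q_1T')\beta^{-1}.
\]
Then $\|T\|\lesssim n$ and $T'=T+O(n/t)$, so \eqref{eqe3} gives $E'=\cJ(T)+O(n/t)$. By \eqref{eqe2},
$\cP(\beta E'\beta)=\cP(\beta E\beta)$, so Lemma~\ref{lemf1}(i) applies to $E-E'$. Using Lemma~\ref{lemf2}, we get
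\begin{equation}\label{eqf4}
[0,E]_s \ \lesssim \ \frac nt+\frac{\|T\|_2}n+\|\cJ(T-T^\flat)\|_2 .
\end{equation}
Now $\|aSb\|_2=\|a\|_2\|b\|_2$ for $a,b\in\M$. Hence
\[
\sum_I\|p^Iq_3Sq_1p^I\|_2^2\le n\cdot m\cdot\frac mn,\qquad
\sum_{I,c}\|p^{I,c}q_3Sq_1p^{I,c}\|_2^2\le n^2\cdot\frac mn\cdot\frac m{n^2} .
\]
So $\|T\|_2\le nm$ and $\|T-T^\flat\|_2\le\sqrt n\,m$. If $R$ is block diagonal, then \eqref{eqe2} gives
$\|Rq_1\|_2=\|q_1R\|_2=n^{-1/2}\|R\|_2$. Therefore $\|\cJ(T-T^\flat)\|_2\le2m$, and the right-hand side of
\eqref{eqf4} is $O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Use \eqref{eqf2} on $[\theta^2/n,\,s_{j-1}]$, and Proposition~\ref{propf3} on $[s_j,\,\theta^2/n]$. Since
$s_{j-1}/\vare_{j-1}=1/t_{j-1}$, we get from \eqref{eqe1} that
\[
\int_{s_j}^{s_{j-1}}\delta(s)\,\frac{ds}s \ \lesssim \ \frac1{t_{j-1}^2}+nm\log\frac n{\theta^2}+Km^2\ell
\ \lesssim \ \frac1{t_{j-1}^2}+\frac{\nu_j^{18}}{2^{\nu_j}}+\frac1{\nu_j} .
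\]
This is summable over $j\ge2$, and $\delta\le2$ on $[s_1,1]$. So $\chi^*(X,Y)>-\infty$ by \eqref{eqa3}.
Proposition~\ref{prope3} and \eqref{eqa1} give $\chi^*(XYX)=-\infty$ and \eqref{eqa4}.
\end{proof}

\end{document}
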